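\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Ul}{U_{\log}}
\newcommand{\Ur}{U_{\mathrm{reg}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}

\begin{document}

\title{A short proof of the strict Aubin-type inequality for a conformally
invariant Dirac-type equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\noindent\bf Abstract} {\small On a closed spin manifold of dimension at least
four with positive Yamabe invariant, Maalaoui and Martino consider a Dirac
equation whose non-linearity is a convolution with a power of the Green's
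function of the conformal Laplacian. Their theorem states that the ground state
energy is attained, and that it lies strictly below the value for the round
sphere unless the manifold is conformal to the sphere. We give a short proof. A
Cauchy--Schwarz argument bounds the min-max level by an explicit quotient, so no
reduced functional or Nehari manifold is needed, and a single localization
replaces the bubbling analysis. The energy of the test spinor is an integral
against one fixed rotation invariant measure, and is expanded by dominated
convergence.}

\medskip
\noindent{\small Keywords: Dirac operator, Green's function, Ground state,
Positive mass theorem.}

\section{Introduction and motivation}

Throughout, $(M,g)$ is a closed connected Riemannian spin manifold of dimension
$n\ge4$ with positive Yamabe invariant, and $d$ is its distance. The Dirac
operator $D$ is then invertible. The conformal Laplacian
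$L=-\Delta+\frac{n-2}{4(n-1)}\Scal$ has a positive symmetric Green's function
$\Gamma$, which we normalize by $\Gamma\sim d^{2-n}$ near the diagonal.

In dimension four the conformal Dirac--Einstein system reads, after rescaling
the unknowns,
\begin{equation}\label{DE}
Lu=|\psi|^2,\qquad D\psi=u\psi .
\end{equation}
Eliminating $u$ leaves one non-local equation. Maalaoui and Martino \cite{MM}
extend it to all dimensions as
\begin{equation}\label{eq}
D\psi=u_\psi\,\psi,\qquad u_\psi(x)=\int_M V(x,y)|\psi(y)|^2\,dv_g(y),\qquad
V=\Gamma^{\frac2{n-2}} .
\end{equation}
Their kernel is a dimensional constant times $V$. This constant only rescales
$\psi$ and multiplies all energies by a common factor. Solutions of \eqref{eq}
are the critical points in $H^{1/2}$ of the conformally invariant functional
\[
J(\psi)=\tfrac12(D\psi,\psi)-\tfrac14Q(\psi),\qquad
Q(\psi)=\int_M u_\psi|\psi|^2\,dv_g ,
\]
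where $(\cdot,\cdot)$ is the real $L^2$ pairing. Let $H^\pm\subset H^{1/2}$ be
the positive and negative spectral subspaces of $D$. The invariant of \cite{MM}
is described there both as a least energy and as a min-max level:
\begin{align*}
\overline Y(M,[g])&=\inf\{J(\psi):\ \psi\ne0\text{ solves \eqref{eq}}\},\\
\delta_0&=\inf_{\xi\in H^+\setminus\{0\}}\ \sup\{J(t\xi+h):\ t\ge0,\ h\in H^-\}.
\end{align*}
We prove the main theorem of \cite{MM} for both descriptions.

\begin{theorem}\label{main}
Equation \eqref{eq} has a non-trivial solution of energy
$\overline Y(M,[g])>0$. If $(M,g)$ is not conformal to the round sphere
$(S^n,g_0)$, then
\[
\overline Y(M,[g])\le\delta_0<\overline Y(S^n,[g_0]).
\]
Otherwise these three numbers are equal.
\end{theorem}

\begin{corollary}
If $n=4$, the system \eqref{DE} has a solution with $u>0$ and $\psi\neq0$.
\end{corollary}

As in the Yamabe problem \cite{Au,Sc,LP}, the strict inequality has two sources.
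\begin{itemize}
\item \emph{Case I: $n=4,5$, or $M$ is locally conformally flat.} The gain comes
from the mass.
\item \emph{Case II: $n\ge6$ and $M$ is not locally conformally flat.} The gain
comes from the Weyl tensor.
\end{itemize}
We share with \cite{MM} this dichotomy and, up to a volume factor, the test
spinor, which goes back to the spinorial Yamabe problem (see \cite{AGHM}). For
powers of $\Gamma$ on locally conformally flat manifolds, the mass was used
earlier by Han and Zhu \cite{HZ}.

The proof in \cite{MM} relies on the bubble decomposition of Maalaoui, Martino
and Mbarki \cite{MMM}. It also uses a reduction to a Nehari manifold in $H^+$,
modelled on work of Sire and Xu \cite{SX}, and it estimates the gradient and the
energy of the test spinor term by term. Here these three steps are replaced by
Propositions \ref{exist}, \ref{upper} and \ref{test}. We use no result of
\cite{MM,MMM,SX}, and we do not need the kernel $V$ to be positive definite.

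In Case II the argument must also differ in substance. In \cite{MM} the fourth
order contribution of the Dirac term is taken from \cite{SX} with a favourable
sign. Wei and Xu \cite{WX} have since pointed out that this sign is not justified
in \cite{SX}, and in our computation the term raises the energy. We show that the
gain in $Q$ exceeds this loss. For this we expand $V(x,y)$ in both variables,
whereas \cite{MM} uses the expansion with a fixed pole.

Section 2 collects the classical facts that we use. Section 3 contains the two
variational statements. Section 4 treats the test spinor and then the two cases.

\section{Preliminaries}

We write $\|\psi\|=\||D|^{1/2}\psi\|_2$ and $q=\frac{2n}{n+1}$, so that
$L^q\subset H^{-1/2}$. For a function $u\ge0$, H\"older's inequality gives
\begin{equation}\label{holder}
\|u\psi\|_q^2\le\|u\|_{L^n(\operatorname{supp}\psi)}\int u|\psi|^2 .
\end{equation}
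For $x,y\in\R^n$ we always put
\[
r=|x|,\qquad v=y-x,\qquad \varrho=|x|+|y| .
\]

\medskip\noindent{\bf The Euclidean problem.}
Let $D_0$ be the Dirac operator of $\R^n$ and let $I\sigma=|\cdot|^{-2}*\sigma$.
We need two sharp inequalities. The first is
\begin{equation}\label{hij}
(D_0^{-1}\chi,\chi)\le\lambda^{-1}\|\chi\|_q^2,\qquad
\lambda=\tfrac n2|S^n|^{1/n}.
\end{equation}
This is Hijazi's bound \cite{Hi} for the conformal class of the sphere, in the
variational form of \cite{Am}. The second is Lieb's theorem \cite{Li}: the best
constant $S$ in the Hardy--Littlewood--Sobolev (HLS) inequality
$(\sigma,I\sigma)\le S\|\sigma\|_{n/(n-1)}^2$ is attained by $(1+r^2)^{1-n}$. The
kernel $|x-y|^{-2}$ is positive definite, so Cauchy--Schwarz and duality yield
\begin{equation}\label{hls}
\|I\sigma\|_n^2\le S\,(\sigma,I\sigma).
\end{equation}

For a constant unit spinor $\Psi_0$ and $\eps>0$, the standard bubble is
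\[
\Psi_\eps=F_\eps\,(\eps-x)\cdot\Psi_0,\qquad
F_\eps=\frac{c_n\,\eps^{(n-1)/2}}{(\eps^2+r^2)^{n/2}} .
\]
Put $f_\eps=|\Psi_\eps|^2$ and $w_\eps=n\eps/(\eps^2+r^2)$, and omit the index
when $\eps=1$. Thus $f=c_n^2(1+r^2)^{1-n}$, and we fix $c_n>0$ by $\int f=n$.
Differentiation gives $D_0\Psi_\eps=w_\eps\Psi_\eps$.

\begin{lemma}\label{ray}
If a bounded function $Z$ is constant along each ray issuing from $y$, then
\[
(1+|y|^2)\int_{\R^n}\frac{Z(x)f(x)}{|x-y|^2}\,dx=\int_{\R^n}Z(x)f(x)\,dx .
\]
\end{lemma}

\begin{proof}
Along $x=y+t\omega$ with $|\omega|=1$,
\[
\frac{d}{dt}\Big(\frac t{1+|x|^2}\Big)^{n-2}
=(n-2)\,\frac{(1+|y|^2-t^2)\,t^{n-3}}{(1+|x|^2)^{n-1}} .
\]
Multiply by $Z$ and integrate over $t>0$ and $\omega$.
\end{proof}

Taking $Z=1$ and rescaling, we get $If_\eps=w_\eps$. So $\Psi_\eps$ solves
\eqref{eq} on $\R^n$. Set $Q_*=(f,w)$. Since $\|w\|_n=\lambda$, equality in
H\"older's and Lieb's inequalities gives
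$Q_*=\lambda\|f\|_{n/(n-1)}=S\|f\|_{n/(n-1)}^2$. Hence $Q_*=\lambda^2/S$.

Under stereographic projection $\Psi$ corresponds to a Killing spinor, which
therefore solves \eqref{eq} on $S^n$. Conversely, transport any solution $\psi$
on $S^n$ to $\R^n$ and put $\chi=u_\psi\psi$. By \eqref{holder}--\eqref{hls},
\[
Q(\psi)=(D_0^{-1}\chi,\chi)\le\lambda^{-1}\sqrt{SQ(\psi)}\;Q(\psi),
\]
so $Q(\psi)\ge Q_*$ unless $\psi=0$. As $J=Q/4$ on solutions,
\begin{equation}\label{sphere}
\overline Y(S^n,[g_0])=Q_*/4,\quad\text{and this value is attained.}
\end{equation}

The energy of the test spinor will be an integral against
\[
d\mu=\frac{f(x)f(y)}{|x-y|^2}\,dx\,dy .
\]
This measure has mass $Q_*$. It is symmetric in $x,y$ and invariant under the
diagonal action of $O(n)$. Its marginals have density $wf=C(1+r^2)^{-n}$, so
\begin{equation}\label{mom}
\int\varrho^{j}\,d\mu<\infty\qquad\text{for }0\le j<n .
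\end{equation}

\medskip\noindent{\bf Normal coordinates.}
Let $R$ be the curvature tensor at a point $p$ and let $R_x=R(\cdot,x)x$. In
normal coordinates at $p$ the matrix of the metric is \cite[\S5]{LP}
\begin{equation}\label{metric}
g_x=\mathrm{Id}-\tfrac13R_x-\tfrac16(\nabla_xR)_x
-\tfrac1{20}(\nabla^2_{x,x}R)_x+\tfrac2{45}R_x^2+O(r^5).
\end{equation}
The resulting expansion of the distance is known (see \cite{Br}). We use it in
the following form.

\begin{lemma}\label{dist}
Let $z=x+tv$, and let $K$ be the skew endomorphism $R(y,x)$, so that $R_zv=Kz$.
Then
\[
d(x,y)^2=\int_0^1g_z(v,v)\,dt-\tfrac1{27}|Kv|^2+O(\varrho^7).
\]
\end{lemma}

\begin{proof}
By the geodesic equation, the minimizing geodesic from $x$ to $y$ is $z+\xi$ with
$\xi(0)=\xi(1)=0$ and $\|\xi\|_{C^1}=O(\varrho^3)$. By \eqref{metric}, the energy
of any such curve is, up to $O(\varrho^7)$, the energy of $z$ plus
\[
\int_0^1\Big(|\dot\xi|^2-\tfrac23\langle Kz,\dot\xi\rangle
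-\tfrac23\langle K\xi,v\rangle\Big)dt
=\int_0^1\Big(|\dot\xi|^2+\tfrac43\langle Kv,\xi\rangle\Big)dt .
\]
The minimum of this expression is $-\frac1{27}|Kv|^2$, attained at
$\xi=\frac13t(t-1)Kv=O(\varrho^3)$.
\end{proof}

\medskip\noindent{\bf The Green's function.}
Hadamard's parametrix construction (see \cite[\S17.4]{Ho}) gives, near the
diagonal,
\begin{equation}\label{had}
\Gamma=d^{2-n}U+\Ul\log d+\Ur,\qquad
U(x,\exp_x\xi)=1+P_x(\xi,\xi)+O(|\xi|^3).
\end{equation}
Here $U,\Ul,\Ur$ are smooth in both variables, $\Ul=0$ for odd $n$, and $P$ is a
linear combination of $\Ric$ and $\Scal\,g$ with coefficients depending only on
$n$. Since $\Gamma$ and $d$ are symmetric, we may take $U,\Ul,\Ur$ symmetric.

For each $p$, the conformal class contains a metric whose normal coordinates at
$p$ are conformal normal coordinates, and this metric has $\Ric(p)=0$
\cite[\S5]{LP}. If $M$ is locally conformally flat we take it flat near $p$. In
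Case I this metric satisfies \cite[Lemma 6.4]{LP}
\begin{equation}\label{mass}
\Gamma(p,x)=r^{2-n}+A+o(1).
\end{equation}
The positive mass theorem for spin manifolds \cite{Wt,LP,AH} states that $A>0$
unless $M$ is conformal to the round sphere, where $A=0$.

\section{Functional Setting}

We first show that the strict inequality gives a ground state. The localization
below is the usual one for critical exponents; compare the almost sharp
inequalities in \cite{Ra,HZ}.

\begin{proposition}\label{exist}
If $\delta_0<Q_*/4$, then $0<\overline Y(M,[g])\le\delta_0$ and
$\overline Y(M,[g])$ is attained.
\end{proposition}

\begin{proof}
\emph{Estimates.} Since $C^{-1}\le V\le Cd^{-2}$, we have
$C^{-1}\|\psi\|_2^4\le Q(\psi)\le C\|\psi\|^4$. Given $\tau>0$, every point is the
centre of a ball $\cB$ such that
\begin{equation}\label{local}
\|u_\psi\|_{L^n(\cB)}\le(1+\tau)\sqrt{SQ(\psi)}+C_\tau\|\psi\|_2^2,\qquad
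(D^{-1}\chi,\chi)\le\frac{1+\tau}\lambda\|\chi\|_q^2
\end{equation}
for all $\psi$ and all $\chi$ supported in $\cB$. Indeed, in normal coordinates on
a small ball $2\cB$, both $|x-y|^2V$ and the volume density are close to $1$. The
first bound follows from \eqref{hls} for $|\psi|^2\mathbf 1_{2\cB}$, since $V$ is
positive everywhere and bounded on $\cB\times(M\setminus2\cB)$. On
$\cB\times\cB$ the kernel of $D^{-1}$ differs from that of $D_0^{-1}$ by at most a
small multiple of $|x-y|^{1-n}$. So the second bound follows from \eqref{hij} and
the HLS inequality.

A finite cover now gives $\|u_\psi\|_n\le CQ(\psi)^{1/2}$. By \eqref{holder},
\begin{equation}\label{apriori}
\|\psi\|=\|D\psi\|_{H^{-1/2}}\le CQ(\psi)^{3/4}+\|J'(\psi)\|_{H^{-1/2}} .
\end{equation}
Thus $Q^{1/4}\le CQ^{3/4}$ on solutions, and $\overline Y(M,[g])>0$.

If $\psi_j\rightharpoonup\psi$ in $H^{1/2}$, then $\psi_j\to\psi$ in $L^2$. Also
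$u_{\psi_j}\to u_\psi$ in $L^1$, and hence in $L^2$ by the bound in $L^n$.
Therefore $Q'$ is weakly sequentially continuous. By Fatou's lemma, $Q$ is weakly
sequentially lower semicontinuous.

\emph{Claim: a Palais--Smale sequence $(\psi_j)$ at a level $c\in(0,Q_*/4)$ yields
a non-trivial solution of energy at most $c$.} The identity
$Q(\psi_j)=4J(\psi_j)-2J'(\psi_j)\psi_j$ and \eqref{apriori} show that the sequence
is bounded and that $Q(\psi_j)\to4c$. A subsequence converges weakly to a solution
$\psi$ with $J(\psi)=Q(\psi)/4\le c$.

Suppose that $\psi=0$. Take finitely many smooth functions with
$\sum\zeta_i^2=1$, each supported in a ball satisfying \eqref{local}. For one of
them, $\zeta$, the numbers $m_j=\int u_{\psi_j}|\zeta\psi_j|^2$ have a positive
limit along a subsequence. Put $\chi_j=u_{\psi_j}\zeta\psi_j$. Since $\psi_j\to0$
in $L^2$, we have $D(\zeta\psi_j)-\chi_j\to0$ in $H^{-1/2}$. Then \eqref{local} and
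\eqref{holder} give
\[
m_j=(D^{-1}\chi_j,\chi_j)+o(1)\le(1+\tau)^2\lambda^{-1}\sqrt{4cS}\;m_j+o(1).
\]
As $\tau$ is arbitrary, $4c\ge\lambda^2/S=Q_*$. This contradiction proves the
claim.

\emph{Linking.} Let $\xi\in H^+\setminus\{0\}$ be such that $\sup_EJ<Q_*/4$, where
$E=\R_{\ge0}\,\xi+H^-$. We use the theorem of Kryszewski and Szulkin (\cite{KS},
\cite[Theorem 6.10]{Wi}). It applies to
$J=\frac12\|\psi^+\|^2-\frac12\|\psi^-\|^2-\frac14Q$ when $Q\ge0$ is $C^1$ and has
the two weak continuity properties above. Its hypotheses are that $J\ge c_0>0$ on
a small sphere about $0$ in $H^+$, and that $J\le0$ on $H^-$ and outside a bounded
subset of $E$. Its conclusion is a Palais--Smale sequence at a level in
$[c_0,\sup_EJ]$. The first hypothesis follows from $Q\le C\|\psi\|^4$, and the
second from
\[
J(t\xi+h)\le\tfrac12t^2\|\xi\|^2-\tfrac12\|h\|^2-C^{-1}t^4\|\xi\|_2^4 .
\]
So the claim gives $\overline Y(M,[g])\le\delta_0$. Applied to a minimizing
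sequence of non-trivial solutions, it also shows that $\overline Y(M,[g])$ is
attained.
\end{proof}

The next bound takes the place of the reduction to $H^+$. It is an analogue of
the dual Rayleigh quotient of the spinorial Yamabe problem \cite{Am}. In a
coordinate ball we write
\[
k(x,y)=|x-y|^2\,V(x,y).
\]

\begin{proposition}\label{upper}
Let $\varphi\ne0$ be supported in a coordinate ball $\cB$ with
$\frac12\le k\le\frac32$ on $\cB\times\cB$. Put
\[
e=D\varphi-u_\varphi\varphi,\qquad
T=2Q(\varphi)-(D\varphi,\varphi)+(D^{-1}e,e).
\]
If $T>0$, then $4\delta_0\le Q(\varphi)^3/T^2$.
\end{proposition}

\begin{proof}
Let $Q_\cB\le Q$ be the double integral defining $Q$, restricted to
$\cB\times\cB$. We check that it is convex. Given spinors $\phi,h$, put
$\sigma=\langle\phi,h\rangle$ and $\Pi=\sigma(x)\sigma(y)$. Symmetrizing in $x,y$
and using the bounds on $k$, we find
\[
\tfrac14Q_\cB''(\phi)[h,h]=\iint V\big(|\phi(x)|^2|h(y)|^2+2\Pi\big)
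\ge\iint\frac{k\,(|\Pi|+2\Pi)}{|x-y|^2}\ge\frac32\iint\frac{\Pi}{|x-y|^2}\ge0 .
\]
Let $\chi=u_\varphi\varphi$. For any $\phi$ put $s=(\chi,\phi)/Q(\varphi)$. Then
$Q_\cB'(s\varphi)[\phi-s\varphi]=4s^3(\chi,\phi-s\varphi)=0$, so convexity gives
\[
Q(\phi)\ge Q_\cB(\phi)\ge s^4Q(\varphi).
\]
Now let $\xi=D^{-1}\chi$. Expanding $(D^{-1}e,e)$ shows that
$T=(\chi,\xi)=(D\xi,\xi)$. Hence $\xi^+\ne0$, and the half-space
$\R_{\ge0}\,\xi+H^-$ is admissible in the definition of $\delta_0$. For
$\phi=t\xi+h$ in this half-space,
\[
(D\phi,\phi)\le t^2T+2t(\chi,h)\le\frac{(\chi,\phi)^2}T=\frac{s^2Q(\varphi)^2}T .
\]
Therefore
$J(\phi)\le\frac{s^2Q(\varphi)^2}{2T}-\frac{s^4Q(\varphi)}4
\le\frac{Q(\varphi)^3}{4T^2}$.
\end{proof}

The spaces $H^\pm$ depend on the metric, but the bound may be computed in any
metric of the conformal class. Indeed, $Q(\varphi)$, $T$ and $Q_\cB$ are
conformally invariant, and the only property of $H^-$ used above is that
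$(Dh,h)\le0$ on it.

\section{Test Spinor and Energy Estimates}

In Case I we fix any point $p$ and the metric of \eqref{mass}. In Case II we fix a
point $p$ where the Weyl tensor is non-zero, and a conformal metric with
\begin{equation}\label{gauge}
\Ric(p)=0,\qquad \Delta\Scal(p)=0 .
\end{equation}
The second condition can be added to the first: a conformal factor
$e^{\kappa r^4}$ near $p$ preserves $\Ric(p)$ and changes $\Delta\Scal(p)$ by a
non-zero multiple of $\kappa$.

We work in normal coordinates on a small ball $\cB$ about $p$, as in Proposition
\ref{upper}. Set
\[
\theta=\sqrt{\det g},\qquad B=(b_{ij})=g^{-1/2},\qquad \ell=\tfrac1n\tr B .
\]
Gauss's lemma gives $Bx=x$. Since $\Ric(p)=0$, the matrix $R_x$ is trace free and
divergence free. So \eqref{metric} and \eqref{had} give
\begin{equation}\label{small}
\theta=1+O(r^3),\quad \ell=1+O(r^3),\quad
\textstyle\sum_j\partial_jb_{ij}=O(r^2),\quad U=1+O(\varrho^3).
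\end{equation}
We write $\theta_j,\ell_j,U_j$ for the Taylor terms of degree $j$ at the origin.

\begin{lemma}\label{kernel}
As $\varrho\to0$,
\[
k=1+k_2+k_3+
\begin{cases}
\frac{2A}{n-2}|v|^{n-2}+o(\varrho^{n-2})&\text{in Case I},\\[2pt]
\frac12\Ul(p,p)\,|v|^4\log|v|+O(\varrho^4)&\text{in Case II},\ n=6,\\[2pt]
k_4+O(\varrho^5)&\text{in Case II},\ n\ge7 .
\end{cases}
\]
Here $k_j=O(\varrho^j)$ is homogeneous of degree $j$ in $(x,y)$, the term $k_3$ is
odd, and $k_2=\langle R_xy,y\rangle/(3|v|^2)$. If $g$ is flat near $p$, then
$k_2=k_3=0$. Moreover,
\begin{equation}\label{k2}
\int_{\R^n}k_2(x,y)\frac{f_\eps(y)}{|x-y|^2}\,dy=0\qquad\text{for every }x .
\end{equation}
\end{lemma}

\begin{proof}
If $g$ is flat near $p$, then $\Gamma-|v|^{2-n}$ is harmonic in each variable. It
is thus smooth, with value $A$ at the origin, and the expansion follows. In
general,
\begin{equation}\label{kform}
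k=\frac{|v|^2}{d^2}\Big(U+d^{n-2}(\Ul\log d+\Ur)\Big)^{\frac2{n-2}} .
\end{equation}
The smooth function $d^2$ vanishes to second order on the diagonal, so it is a
quadratic form in $v$ with coefficients smooth in $(x,y)$. Its Taylor expansion,
with remainder, may therefore be divided by $|v|^2$. By Lemma \ref{dist} the
result begins $d^2/|v|^2=1-k_2+O(\varrho^3)$. Together with \eqref{small}, this
settles Case II. For $n=4,5$, comparison of \eqref{had} with \eqref{mass} gives
$\Ul(p,p)=0$ and $\Ur(p,p)=A$; when $n=5$ we use that $U_3$ is odd. This settles
Case I.

For \eqref{k2}, average over the orthogonal maps fixing $x$. They preserve
$f_\eps(y)$ and $|x-y|$, while $R_x$ annihilates $x$ and is trace free on
$x^\perp$.
\end{proof}

We trivialize the spinor bundle by the orthonormal frame $B\partial_i$, following
\cite{BG}, and write $\gamma_i$ for Clifford multiplication by its $i$-th vector.
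The local formula for $D$ \cite[\S3]{AGHM}, conjugated by $\theta^{1/2}$, is
\begin{equation}\label{BG}
\theta^{1/2}D\,\theta^{-1/2}
=\sum_{i,j}\gamma_i\Big(b_{ij}\partial_j+\tfrac12(\partial_jb_{ij})\Big)+\Omega,
\end{equation}
where
\[
\Omega=\tfrac14\sum_{i,j,l\ \mathrm{distinct}}\ \sum_{\alpha,\beta}
b_{i\alpha}(\partial_\alpha b_{j\beta})(B^{-1})_{\beta l}\,
\gamma_i\gamma_j\gamma_l .
\]
We have $\Omega=O(r^3)$, because $\partial_ib_{jl}$ is symmetric in $j,l$. Also
$\tr\Omega=0$, because for $n\ge4$ each product $\gamma_i\gamma_j\gamma_l$
anticommutes with a fourth generator.

Let $\eta\in C_c^\infty(\cB)$ equal $1$ near $p$, and define
\[
\varphi_\eps=\theta^{-1/2}\eta\,\Psi_\eps,\qquad
e_\eps=D\varphi_\eps-u_{\varphi_\eps}\varphi_\eps .
\]
Multiplication by $\eps-x$ is a scalar multiple of a unitary map. Hence the
Hermitian form $\Psi_0\mapsto\int\eta^2\langle\Omega\Psi_\eps,\Psi_\eps\rangle\,dx$
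has trace zero. For each $\eps$ we choose a unit spinor $\Psi_0$ on which it
vanishes; a similar choice is made in \cite{SX}. No constant below depends on this
choice.

\begin{proposition}\label{test}
We have
\begin{equation}\label{exact}
Q(\varphi_\eps)=\int\eta(\eps x)^2\eta(\eps y)^2\,k(\eps x,\eps y)\,d\mu,\qquad
(D\varphi_\eps,\varphi_\eps)=\int\eta(\eps x)^2\,\ell(\eps x)\,d\mu .
\end{equation}
Furthermore, $\|e_\eps\|_q^2$ is $O(\eps^{n-1})$ in Case I and $O(\eps^5)$ in Case
II.
\end{proposition}

\begin{proof}
The first identity is a change of scale. Since $F_\eps$ is radial, $Bx=x$ and
$\sum b_{ij}\gamma_i\gamma_j=-n\ell$, formula \eqref{BG} gives
\begin{equation}\label{Dphi}
\theta^{1/2}D\varphi_\eps=\eta w_\eps\Psi_\eps+n\eta(\ell-1)F_\eps\Psi_0
+X\cdot\Psi_\eps+\eta\,\Omega\Psi_\eps,
\end{equation}
with the real vector field
$X_i=\sum_j(b_{ij}\partial_j\eta+\frac12\eta\,\partial_jb_{ij})$. Pair this with
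$\eta\Psi_\eps$ and integrate. The term with $X$ vanishes pointwise, and the term
with $\Omega$ integrates to zero. As
$n\langle F_\eps\Psi_0,\Psi_\eps\rangle=w_\eps f_\eps$, the second identity
follows.

Let $\nu=n-2$ in Case I and $\nu=3$ in Case II. By Lemma \ref{kernel},
\[
\eta(y)^2k(x,y)=1+k_2+O(r^\nu+|v|^\nu)\qquad(x\in\cB,\ y\in\R^n).
\]
Integrate against $f_\eps(y)|v|^{-2}dy$. Using \eqref{k2} and $2\le\nu<n$, we get
\[
|u_{\varphi_\eps}-w_\eps|\le Cr^\nu w_\eps+C\int|v|^{\nu-2}f_\eps(y)\,dy
\le C(\eps+r)^{\nu-1}.
\]
The last three terms of \eqref{Dphi} are $O(r^{\nu-1})|\Psi_\eps|$. In the flat
case they vanish near $p$; otherwise $\nu\le3$ and we use \eqref{small} and
$rF_\eps\le|\Psi_\eps|$. Hence
\[
|e_\eps|\le C(\eps+r)^{\nu-1}|\Psi_\eps|\le C\eps^{\frac{n-1}2}(\eps+r)^{\nu-n}
\quad\text{on }\cB,
\]
and $e_\eps=0$ elsewhere. This is at most $C\eps^{(n-1)/2}r^{-2}$ in Case I and
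$C\eps^{5/2}r^{-n/2}$ in Case II. Both $r^{-2}$ and $r^{-n/2}$ lie in $L^q(\cB)$.
\end{proof}

Put $a_\eps=Q(\varphi_\eps)-Q_*$ and $b_\eps=(D\varphi_\eps,\varphi_\eps)-Q_*$.
Both tend to zero by \eqref{exact}. For small $\eps$, Proposition \ref{upper}
applies with $T=Q_*+2a_\eps-b_\eps+O(\|e_\eps\|_q^2)$ and gives
\begin{equation}\label{master}
4\delta_0\le Q_*-a_\eps+2b_\eps+O\big(a_\eps^2+b_\eps^2+\|e_\eps\|_q^2\big).
\end{equation}

The expansions of $k$ and $\ell$ may be integrated term by term in \eqref{exact},
ignoring the cut-offs. Indeed, a remainder of order $j\le n-1$ at the origin,
including the error from the cut-offs, is bounded by $C(\varrho^j+\varrho^{n-1})$
on all of $\R^n\times\R^n$. So \eqref{mom} allows dominated convergence. The terms
$k_3$ and $\ell_3$ are odd and contribute nothing. Neither does $k_2$, by
\eqref{k2}.

\subsection{The case $n=4,5$ or $M$ locally conformally flat}

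Here $\ell=1+\ell_3+O(r^{n-1})$, so $b_\eps=O(\eps^{n-1})$. Lemma \ref{kernel} and
\eqref{master} yield
\begin{equation}\label{caseI}
4\delta_0\le Q_*-\frac{2A}{n-2}\,\eps^{n-2}\int|v|^{n-2}\,d\mu+o(\eps^{n-2}).
\end{equation}
If $M$ is not conformal to the sphere, then $A>0$ and so $4\delta_0<Q_*$.

\subsection{The case $n\ge6$ with $M$ not locally conformally flat}

Now $b_\eps=\eps^4\int\ell_4\,d\mu+O(\eps^5)$. Since $\mu$ is invariant, we only
need the means of the fourth order terms over the diagonal action of $O(n)$. We
denote these means by a bar.

Terms linear in $\nabla^2R(p)$ have mean zero. Indeed, for fixed $x,y$ such a mean
is an invariant linear form in $\nabla^2R(p)$, hence a combination of complete
contractions. By the Bianchi identity these are multiples of $\Delta\Scal(p)$,
which vanishes by \eqref{gauge}.

For the quadratic terms, define $\Lambda$ by $\overline{\tr R_x^2}=\Lambda r^4$.
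Then $\Lambda>0$, as $R\ne0$. The mean of $|R(\omega',\omega)\omega|^2$ over
orthonormal pairs $\omega,\omega'$ is $\Lambda/(n-1)$. So, with $K=R(y,x)$,
\begin{equation}\label{Kmean}
\overline{|Kz|^2}=\frac\Lambda{n-1}|x\wedge y|^2|z|^2\qquad\text{for }z=x,\ y,\ v .
\end{equation}
By \eqref{metric}, the coefficient of $R_x^2$ is
$\frac1{45}-\frac1{36}=-\frac1{180}$ in $\frac12\log g$, and
$\frac1{24}-\frac1{45}=\frac7{360}$ in $g^{-1/2}$. Thus
\begin{equation}\label{means}
\overline{\theta_4}=-\frac{\Lambda}{180}\,r^4,\qquad
\overline{\ell_4}=\frac{7\Lambda}{360\,n}\,r^4 .
\end{equation}

Next, the symmetry of $U$ gives $U=1+P_{(x+y)/2}(v,v)+O(|v|^4)$. As $P$ vanishes
at $p$, the term $U_4$ is a polynomial in $v$ alone plus a term linear in
$\nabla^2R(p)$. Hence $\overline{U_4}=\beta|v|^4$ for some constant $\beta$.

Consider the terms of degree $4-n$ in the equation $L\Gamma(p,\cdot)=0$. We have
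$\Delta r^{2-n}=(2-n)r^{1-n}\partial_r\log\theta$. On the rest of
$\Gamma(p,\cdot)$ we may replace $\Delta$ by the Euclidean Laplacian $\Delta_0$,
by \eqref{small}. The scalar curvature term has mean zero. Taking means, we obtain
\[
-\frac{(n-2)\Lambda}{45}\,r^{4-n}=
\begin{cases}
\Delta_0\big(\Ul(p,p)\log r\big)=4\,\Ul(p,p)\,r^{-2},& n=6,\\[2pt]
\Delta_0\big(\beta r^{6-n}\big)=-4(n-6)\beta\,r^{4-n},& n\ge7 .
\end{cases}
\]

If $n=6$, then $\Ul(p,p)=-\Lambda/45$. Lemma \ref{kernel} and \eqref{master} give,
for small $\eps$,
\[
4\delta_0\le Q_*-\frac\Lambda{90}\,\eps^4|\log\eps|\int|v|^4\,d\mu+O(\eps^4)<Q_* .
\]

If $n\ge7$, then $\beta=\frac{(n-2)\Lambda}{180(n-6)}$, and \eqref{master} becomes
\[
4\delta_0\le Q_*-\eps^4\int\big(k_4(x,y)-2\ell_4(x)\big)\,d\mu+O(\eps^5).
\]
The next lemma therefore gives $4\delta_0<Q_*$.

\begin{lemma}
For $n\ge7$ we have $\int(k_4-2\ell_4)\,d\mu>0$.
\end{lemma}

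\begin{proof}
By Lemma \ref{dist}, the sixth order term of $d^2$ is, apart from terms linear in
$\nabla^2R(p)$,
\[
\frac2{45}\int_0^1|Kz|^2\,dt-\frac1{27}|Kv|^2
=\frac1{45}\big(|Kx|^2+|Ky|^2-2|Kv|^2\big).
\]
Insert this in \eqref{kform} and use \eqref{Kmean}. With
$Z=|x\wedge y|^2/|v|^2$, we find
\[
\overline{k_4}=\overline{k_2^{\,2}}
+\frac{\Lambda}{45(n-1)}\,Z\,\big(2|v|^2-|x|^2-|y|^2\big)
+\frac{\Lambda}{90(n-6)}\,|v|^4 .
\]
The first term is non-negative. The function $Z$ is the squared distance from the
origin to the line through $x$ and $y$, so it is constant along rays from either
point. Lemma \ref{ray} gives
\[
\int Z|v|^2\,d\mu=\int Z(1+|y|^2)\,d\mu=\int Z(1+|x|^2)\,d\mu .
\]
Hence the second term has non-negative integral.

Finally, let $N=\int r^2f\,dx$. Then
\[
\int|v|^4\,d\mu=\iint|x-y|^2f(x)f(y)=2nN,\qquad
\int r^4\,d\mu=\int r^4wf\,dx=\frac{n(n+2)}{2(n-1)}N,
\]
where the last equality comes from $\int\operatorname{div}(r^2f\,x)\,dx=0$. With
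\eqref{means},
\[
\int(k_4-2\ell_4)\,d\mu\ \ge\ \frac{\Lambda N}{360}
\Big(\frac{8n}{n-6}-\frac{7(n+2)}{n-1}\Big),
\]
and this is positive because $\frac n{n-6}>\frac{n+2}{n-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $M$ is not conformal to the round sphere, we have shown in both cases that
$\delta_0<Q_*/4$. Proposition \ref{exist} and \eqref{sphere} then give all the
assertions. If $M$ is conformal to the round sphere, then
$\overline Y(M,[g])=Q_*/4$ is attained, by \eqref{sphere} and conformal
invariance. Letting $\eps\to0$ in \eqref{caseI} gives $\delta_0\le Q_*/4$, and
Proposition \ref{exist} excludes strict inequality.
\end{proof}

\end{document}
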